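\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\title{The Ramsey Number of the Fano Plane \\ Versus Tight Trees and Other Poor Expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\FF{\mathbb{F}}
\def\eps{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\maketitle

\begin{abstract}
A connected $3$-uniform hypergraph $H$ on $n$ vertices is $\FF$-good if its Ramsey number against the Fano plane $\FF$ equals the trivial lower bound $2n-1$. Conlon asked which hypergraphs are $\FF$-good, and Balogh, Clemen, Skokan and Wagner showed that long tight paths are.

We prove that every large tight tree is $\FF$-good, whatever its degrees. So is every large connected tripartite hypergraph whose shadow excludes a fixed $K_{3,r}$ as a minor. For tightly connected $H$ with bounded degree and small separators we show that $R(H,\FF)=\max\{2n,3(n-s)\}+o(n)$, where $s$ is the strong independence number of $H$, and that $H$ is $\FF$-good if $s\ge(1/3+\eps)n$. We also find the exact value for long tight cycles, which depends on $n$ modulo $3$.
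\end{abstract}

\section{Introduction}

Our hypergraphs are always $3$-uniform. The Ramsey number $R(H,H')$ is the smallest $N$ for which every red-blue coloring of the triples of an $N$-element set has a red $H$ or a blue $H'$. We take $H'$ to be the Fano plane $\FF$, the Steiner triple system on seven points. If $H$ is connected and has $n$ vertices, then $R(H,\FF)\ge 2n-1$. Indeed, take two disjoint red cliques of order $n-1$ and make all other triples blue; the blue hypergraph is $2$-colorable and $\FF$ is not. When equality holds, $H$ is called \emph{$\FF$-good}. In 2015 Conlon asked for a description of the $\FF$-good hypergraphs, expecting goodness to go together with poor expansion (see \cite{BCSW}).

For graphs this connection is well established. Chv\'atal \cite{Chv} showed that trees are good for cliques. Nikiforov and Rousseau \cite{NR} proved the same for large connected degenerate graphs with small separators, and Allen, Brightwell and Skokan \cite{ABS} treated graphs of bounded degree and sublinear bandwidth. Much less is known for the Fano plane. Balogh, Clemen, Skokan and Wagner \cite{BCSW} proved that long tight paths are $\FF$-good. Boyadzhiyska and Lo \cite{BL} obtained asymptotic results for tight paths and cycles in which $\FF$ is replaced by any member of a larger family. Finally, the exact codegree threshold of $\FF$, due to Keevash \cite{Kee} and reproved by DeBiasio and Jiang \cite{DJ}, implies that $n-2$ edges through a common pair form an $\FF$-good hypergraph when $n$ is large.

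Both exact results concern \emph{tight trees}. These are the hypergraphs built from one edge by repeatedly adding an edge that consists of a new vertex and two vertices of an old edge. Our first theorem covers all of them. The \emph{shadow} $\partial H$ is the graph of pairs that lie in an edge of $H$. Neighbors and components are always taken in $\partial H$, and $H$ is \emph{tripartite} if $\partial H$ is $3$-colorable.

\begin{theorem}\label{thm:trees}
For every $r$ there is $n_0$ with the following property. If $H$ is a connected tripartite hypergraph on $n\ge n_0$ vertices and $\partial H$ has no $K_{3,r}$-minor, then $R(H,\FF)=2n-1$. In particular, every sufficiently large tight tree is $\FF$-good.
\end{theorem}

The last statement follows because the shadow of a tight tree is planar and $3$-colorable. The theorem also applies to the faces of any large $3$-colorable triangulation of a fixed surface.

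Next we consider general poor expanders of bounded degree. A \emph{$\beta$-separator} of an $n$-vertex hypergraph $H$ is a set $S$ of at most $\beta n$ vertices such that all components of $\partial H-S$ have at most $\beta n$ vertices. For example, one exists if $\partial H$ has bandwidth $o(n)$. A set is \emph{strongly independent} if it is independent in $\partial H$, and $s(H)$ is the largest size of such a set.

\begin{theorem}\label{thm:bounded}
For every $\Delta$ and $\eps>0$ there are $\beta>0$ and $n_0$ such that the following holds for every connected hypergraph $H$ on $n\ge n_0$ vertices that has maximum degree at most $\Delta$ and a $\beta$-separator.
\begin{itemize}
\item[(i)] $R(H,\FF)\le\max\{2n-1,\ 3(n-s(H))+\eps n\}$.
\item[(ii)] If a strongly independent set $I$ meets all but at most $\beta n$ edges, then $R(H,\FF)\le\max\{2n-1,\ 3(n-|I|)-2\}$. In particular, $H$ is $\FF$-good if it is tripartite.
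\end{itemize}
\end{theorem}

A connected hypergraph is \emph{tightly connected} if any two edges are joined by a sequence of edges in which consecutive members share two vertices. For such $H$, Lemma~\ref{lem:lower} below gives $R(H,\FF)\ge 3(n-s(H))-2$. Hence Theorem~\ref{thm:bounded} determines their Ramsey numbers up to $\eps n$. It also answers Conlon's question for them outside a narrow range: $H$ is $\FF$-good if $s(H)\ge(1/3+\eps)n$, and it is not if $s(H)<(n-1)/3$. The tight cycle $C_n^{(3)}$ lies on the borderline.

\begin{theorem}\label{thm:cycles}
For all sufficiently large $n$,
$$R(C_n^{(3)},\FF)=\begin{cases}2n-1&\text{if } n\equiv0,1\pmod 3,\\ 2n&\text{if } n\equiv2\pmod 3.\end{cases}$$
\end{theorem}

Theorem~2 of the arXiv version of \cite{BCSW} states, without proof, that the value is $2n-1$ for all large $n$. So that statement needs a correction when $n\equiv 2\pmod 3$.

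Some cases remain open. Apart from part (ii) of Theorem~\ref{thm:bounded}, we do not decide goodness when $(n-1)/3\le s(H)<(1/3+\eps)n$, and we have no matching lower bound when $H$ is not tightly connected. We also do not know whether the excluded minor in Theorem~\ref{thm:trees} can be replaced by the assumption that $\partial H$ is degenerate and has small separators. Our proof uses compactness and gives no explicit $n_0$.

Section~2 contains the lower bounds and derives Theorem~\ref{thm:cycles} from Theorem~\ref{thm:bounded}. Section~3 collects tools. Theorems~\ref{thm:trees} and~\ref{thm:bounded} are proved together in Section~4. As in \cite{BCSW}, a counterexample is shown to consist of two red blocks or of three cyclically arranged ones, and the two cases are then treated separately. The blocks are found by a new argument in a limit of the colorings. The embedding part adapts ideas from the graph case \cite{NR}: placing a separator in a small set and distributing the components, enlarging a set until other vertices have few neighbors in it, and a final count of leftover vertices.

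\section{Sharpness examples}

The \emph{link} of a vertex $v$ is the graph of pairs that form an edge with $v$. We use two descriptions of the Fano plane throughout.
\begin{itemize}
\item[(F1)] It consists of an edge $z_1z_2z_3$ and four more vertices, whose three perfect matchings are the links of $z_1,z_2,z_3$ on these four vertices.
\item[(F2)] It consists of a vertex, three disjoint pairs forming its link, and four edges that have one vertex in each pair.
\end{itemize}

The \emph{cyclic coloring} of $A\cup B\cup C$, which appears in \cite[Section 2]{BCSW}, makes the triples of types $ABB$, $BCC$, $CAA$ and $ABC$ blue and all others red.

\begin{lemma}\label{lem:lower}
If $H$ is tightly connected and has $n$ vertices, then $R(H,\FF)\ge3(n-s(H))-2$.
\end{lemma}

\begin{proof}
Take the cyclic coloring with parts of size $n-s(H)-1$. Every red triple has two or more vertices in one part, and this part is the same for red triples that share a pair. So in a red copy of $H$ the vertices outside some part are strongly independent. That part then has at least $n-s(H)$ vertices, a contradiction.

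Suppose a blue $\FF$ has $a,b,c$ vertices in $A,B,C$, and $m$ edges of type $ABC$. Then $a,b,c>0$. There are $\binom b2$ edges of type $ABB$, so counting pairs between $A$ and $B$ gives $m=b(a-b+1)$. Likewise $m=c(b-c+1)=a(c-a+1)$. If $m=0$, then $a<b<c<a$. If $m>0$, then $a\ge b\ge c\ge a$, which contradicts $a+b+c=7$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
We have $s(C_n^{(3)})=\lfloor n/3\rfloor$, and taking every third vertex gives a strongly independent set of this size that misses at most two edges. By Lemma~\ref{lem:lower} and Theorem~\ref{thm:bounded}(ii), the Ramsey number is $\max\{2n-1,3\lceil 2n/3\rceil-2\}$.
\end{proof}

The next example shows that the hypothesis on $I$ in Theorem~\ref{thm:bounded}(ii) cannot be omitted. Let $P_n^+$ have vertices $1,\ldots,n$, and let its edges be all triples contained in four consecutive vertices. Here $s(P_n^+)=\lceil n/4\rceil$.

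\begin{lemma}
For $n\ge4$ we have $R(P_n^+,\FF)\ge3(n-s(P_n^+))-1$.
\end{lemma}

\begin{proof}
Add to the coloring above a vertex $v$ whose blue link consists of the pairs of types $BB$, $AB$ and $CA$. A red $K_4^{(3)}$ through $v$ has its other vertices all in $A$ or all in $C$. Hence every red $K_4^{(3)}$ has three vertices in one part, and a red $P_n^+$ is excluded as before.

A blue $\FF$ must contain $v$. Consider the three pairs in (F2). Each vertex of the third pair extends a perfect matching between the first two pairs to two blue triples. If the first two pairs have types $(BB,BB)$, $(BB,CA)$ or $(AB,CA)$, this forces the third to have type $AA$, $CC$ or $BC$, respectively. None of these is in the blue link of $v$. For the types $(BB,AB)$, $(AB,AB)$ and $(CA,CA)$, one of the two matchings has no extension.
\end{proof}

\section{Preparations}

\subsection{Separators}

The \emph{link of a set} $S\subseteq V(H)$ is the graph on $V(H)\setminus S$ of all pairs that form an edge with some vertex of $S$. Graphs excluding a fixed minor are $d$-degenerate for some constant $d$ \cite{Mad}, and they have balanced separators of size $O(\sqrt n)$ \cite{AST}. Applying the latter fact recursively, for every $\gamma>0$ there is $k$ such that deleting at most $\gamma n$ vertices leaves components of order at most $k$.

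\begin{lemma}\label{lem:sep}
Fix $r$ and $\beta>0$. Every sufficiently large $H$ as in Theorem~\ref{thm:trees} has a $\beta$-separator whose link is bipartite.
\end{lemma}

\begin{proof}
We work in $\partial H$. Put $C=d+rd^2$. For any vertex set $T$, a family of disjoint connected sets outside $T$, each with at least three neighbors in $T$, has at most $C|T|$ members. To see this, go through the members, and contract one into $T$ whenever this creates a new edge inside $T$. The resulting graph on $T$ is a minor of $\partial H$, so it has at most $d|T|$ edges and $d^2|T|$ triangles. Every uncontracted member is adjacent to all three vertices of a triangle, and each triangle serves fewer than $r$ members.

Let $D_0=1$. Given $D_i$, choose $k_i$ so that deleting a set $U_i$ of at most $\beta n/(8D_i)$ vertices leaves components of order at most $k_i$, and put $D_{i+1}=D_i+16Cdk_i/\beta$. For some $i\le16d/\beta$, the set $M$ of vertices with degree in $(D_i,D_{i+1}]$ has degree sum at most $\beta n/8$. Let $T$ be the set of vertices of degree above $D_{i+1}$, so that $|T|\le\beta n/(8Ck_i)$. The set $S_1=(U_i\cup M)\setminus T$ has degree sum at most $\beta n/4$.

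Start with $S=S_1\cup T$ and consider each component $K$ of $\partial H-(S_1\cup T)$. If $K$ has at least three neighbors in $T$, add all of $K$ to $S$. This adds at most $\beta n/8$ vertices in total. Otherwise choose a color class $V_K$ of the tripartition that contains no neighbor of $K$ in $T$, and add to $S$ all neighbors of $S_1$ in $K\setminus V_K$. The resulting $S$ is a $\beta$-separator.

Let $xyz$ be an edge with $x,y\in K\setminus S$ and $z\in S$. If $z\in V_K$, then $z$ is neither in $T$ nor in $K$, so $z\in S_1$. But then $x$ would have been added to $S$. Hence $z\notin V_K$, and exactly one of $x,y$ lies in $V_K$.
\end{proof}

\subsection{A limit of the colorings}

Let $\Omega$ be a bounded interval. All subsets of $\Omega$ are measurable and are considered up to null sets, and $|T|$ denotes the measure of $T$. Given a coloring on $N$ vertices, cut $\Omega$ into $N$ equal intervals, one for each vertex, and let $W_N:\Omega^3\to\{0,1\}$ indicate the blue triples. Write $\|U\|_\square=\sup_{A,B,C}|\int_{A\times B\times C}U|$. The next lemma is the compactness argument of Lov\'asz and Szegedy \cite{LS}, applied to three variables.

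\begin{lemma}\label{lem:limit}
Every sequence of colorings with $N\to\infty$ and no blue $\FF$ has a subsequence along which, for suitable orderings of the vertices, $\|W_N-W\|_\square\to0$ for a symmetric measurable $W:\Omega^3\to[0,1]$. Moreover, $\int_{\Omega^7}\prod_{ijk\in\FF}W(x_i,x_j,x_k)=0$.
\end{lemma}

\begin{proof}
The weak regularity lemma for arrays \cite{FK} gives nested vertex partitions $\mathcal P_1,\mathcal P_2,\ldots$, with $|\mathcal P_k|$ bounded in terms of $k$, such that $W_N$ is within $1/k$ in $\|\cdot\|_\square$ of its average over the cells of $\mathcal P_k$. Order the vertices so that all parts are intervals. Along a subsequence, the endpoints and the averages converge for every $k$. The limiting step functions form a bounded martingale, and its $L^1$-limit is the required $W$.

For $W_N$ the integral is $o(1)$. Replace $W_N$ by $W$ one factor at a time. Two edges of $\FF$ share only one vertex, so each replacement changes the integral by $O(\|W_N-W\|_\square)$.
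\end{proof}

To a set $T\subseteq\Omega$ corresponds the set of vertices whose intervals lie more than half in $T$. The union of these intervals converges to $T$ in measure. So the blue densities between such vertex sets converge to the corresponding averages of $W$.

\subsection{Greedy embedding}\label{sec:greedy}

Densities are counted over ordered tuples, so the sets involved may coincide. Suppose that the vertices of $H$ are ordered so that each has at most $D$ earlier neighbors, and that each vertex $v$ is assigned a set $\phi(v)$ of vertices of the coloring, called its \emph{cluster}. For an edge $xyz$ with $x<y<z$, suppose that $\phi(x)\times\phi(y)\times\phi(z)$ has blue density at most $\rho^3$, where the \emph{tolerance} $\rho>0$ depends only on the three clusters. We choose distinct images $\psi(v)\in\phi(v)$ in order, subject to the following rules for every edge.
\begin{itemize}
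\item[(R1)] $\{\psi(x)\}\times\phi(y)\times\phi(z)$ has blue density at most $\rho^2$.
\item[(R2)] $\{\psi(x)\}\times\{\psi(y)\}\times\phi(z)$ has blue density at most $\rho$.
\item[(R3)] $\psi(x)\psi(y)\psi(z)$ is red.
\end{itemize}
If the earlier rules have been obeyed, then by Markov's inequality each rule excludes at most a $\rho$-proportion of the current cluster. Many edges may give the same rule. If the edges at $v$ involve at most $k$ clusters, then $v$ is subject to at most $k^2+Dk+D^2\le(k+D)^2$ different rules, however large its degree is.

\section{Proof of Theorems~\ref{thm:trees} and~\ref{thm:bounded}}

\subsection{Set up of the proof}

Suppose one of the theorems fails. Then there is a sequence of hypergraphs $H$ with $n\to\infty$ and colorings on $N$ vertices with no red $H$ and no blue $\FF$, where $2n-1\le N=O(n)$. Asymptotic notation refers to this sequence, and we pass to subsequences freely. We may assume that $\partial H$ is $d$-degenerate for a fixed $d$, that $H$ has an $o(1)$-separator $S$ and a strongly independent set $I$ with $|I|/n$ bounded away from zero, and that one of the following holds.

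\begin{description}
\item[Exact setting.] The link of $S$ is bipartite, $I$ meets all but $o(n)$ edges, $N\ge3(n-|I|)-2$, and $H$ is tripartite or has bounded degree.
\item[Approximate setting.] $H$ has bounded degree, no edge meets both $S$ and $I$, and $N\ge3(n-|I|)+\eps_0n$ for a fixed $\eps_0>0$.
\end{description}

For Theorem~\ref{thm:trees}, use Lemma~\ref{lem:sep} and let $I$ be the largest color class. For Theorem~\ref{thm:bounded}(i), take a largest strongly independent set and remove $S$ and the neighbors of $S$ from it. For Theorem~\ref{thm:bounded}(ii), add to the given separator all vertices of the edges that miss $I$, and then all neighbors of its vertices in $I$. Every pair in the link of the resulting $S$ has exactly one vertex in $I$, so this link is bipartite.

Put
$$t=8d+1,\qquad \nu=\lim\frac Nn,\qquad \theta=\min\Big\{\frac12,\ \lim\frac{|I|}n\Big\},\qquad\lambda=\frac\theta{1-\theta}\in(0,1].$$
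Then $\nu\ge2$ and $\nu\ge3(1-\theta)$, and the latter inequality is strict in the approximate setting.

Apply Lemma~\ref{lem:limit} with $\Omega=[0,\nu]$, so that a set $T$ corresponds to $(|T|+o(1))n$ vertices. Let $w$ be the indicator function of $\{W>0\}$. Call a triple of points \emph{blue} if $w=1$ on it and \emph{red} otherwise. Almost no $7$-tuple of points spans a blue $\FF$. A \emph{block} is a subset of $\Omega$ in which almost every triple is red.

\begin{definition}\label{def:pair}
Disjoint sets $X,Y\subseteq\Omega$ form a \emph{pair} $(X,Y)$ if $X$ is a block and there is a measurable graph $G$ on $X$ such that
\begin{itemize}
\item[(P1)] almost every $2t$-tuple in $X$ spans an edge of $G$;
\item[(P2)] for almost every $y\in Y$ and almost every $K_4$ of $G$, the blue link of $y$ has no two disjoint edges in this $K_4$.
\end{itemize}
In the exact setting we require $G$ to be complete, which just means that almost all triples of type $XXY$ are red. A pair is \emph{large} if $|X|>0$ and $|X|+|Y|>1$.
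\end{definition}

We will repeatedly use two facts about bounded measurable functions. Every uniformly bounded sequence has a weak-$*$ convergent subsequence. A product of such convergent sequences that depend on disjoint sets of variables converges weak-$*$ to the product of the limits.

\subsection{Finding the blocks}

Let $A$ be a block, possibly empty. We first construct points near which the separator $S$ can be placed.

Sample $b,p_1,p_2,\ldots$ independently and uniformly from $A$, or from $\Omega$ if $A$ is null. Almost surely, no tuple of distinct sampled points lies in a given null set, and we use this for countably many null sets. In particular, these tuples are Lebesgue points of $w$ and of the $L^1$-valued functions $x\mapsto w(x,\cdot,\cdot)$ and $(x,x')\mapsto w(x,x',\cdot)$. Also, for a measurable map into a separable metric space, almost surely
\begin{equation}\label{eq:support}
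\begin{gathered}
\text{every neighborhood of the image of a sampled tuple}\\
\text{has a preimage of positive measure.}
\end{gathered}
\end{equation}
Apply this to $b$ and the maps $x\mapsto(w(x,\cdot,\cdot),w(p_{i_1},x,\cdot),\ldots,w(p_{i_m},x,\cdot))$. Inductively we obtain a subsequence $q_1,q_2,\ldots$ of the $p_i$ such that, in $L^1$,
$$w(q_j,\cdot,\cdot)\to w(b,\cdot,\cdot)\quad\text{and}\quad w(q_i,q_j,\cdot)\to w(q_i,b,\cdot)\ \text{ for each $i$, as $j\to\infty$.}$$
By Ramsey's theorem we may assume that all triples of the $q_i$ are red. If a pair $(A,Y')$ with $|A|>0$ is given, then by (P1) and Ramsey's theorem we may also assume that the $q_i$ form a clique in its graph. Finally, we may assume that $w(q_i,b,\cdot)$ converges weak-$*$ to a function $f\ge0$.

Let $Y=\{f>0\}$, and let $G$ be the blue link of $b$. Since $A$ is a block, $Y\cap A$ is null and almost no two points of $A$ are adjacent in $G$.

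\begin{lemma}\label{lem:hub}
\begin{itemize}
\item[(a)] $Y$ is a block.
\item[(b)] For almost every $y\in Y$ and almost every $4$-cycle $x_1x_2x_3x_4$ of $G$, one of $yx_1x_3$ and $yx_2x_4$ is red.
\item[(c)] If a pair $(A,Y')$ was given, then $Y\cap Y'$ is null.
\end{itemize}
\end{lemma}

\begin{proof}
Write $w_{ij}=w(q_i,q_j,\cdot)$. By (F1), for $i<j<k<l$ we have
$$\int_{\Omega^3} w(z_1,z_2,z_3)\,(w_{ij}w_{kl})(z_1)\,(w_{ik}w_{jl})(z_2)\,(w_{il}w_{jk})(z_3)=0.$$
Let $l$, then $k$, then $j$, then $i$ tend to infinity. At each step three factors vary, and they depend on different variables. We obtain
$$\int_{\Omega^3} w(z_1,z_2,z_3)f(z_1)^2f(z_2)^2f(z_3)^2=0,$$
which proves (a).

For (b), apply (F1) to the edge $q_iby$. The integral of
$$w(q_i,b,y)\,w(b,x_1,x_2)\,w(b,x_3,x_4)\,w(q_i,x_2,x_3)\,w(q_i,x_4,x_1)\,w(y,x_1,x_3)\,w(y,x_2,x_4)$$
over $y,x_1,\ldots,x_4$ is zero, and we let $i\to\infty$.

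For (c), property (P2) gives $\int_{Y'}w_{ij}w_{kl}=0$. The same iterated limit as in (a) yields $\int_{Y'}f^2=0$.
\end{proof}

\begin{definition}
A tuple $(x_1,\ldots,x_{2t})$ in $\Omega\setminus Y$ is \emph{plain} if all its triples are red and $x_ix_j\notin G$ whenever $i\le t<j$. In the approximate setting we require $x_ix_j\notin G$ for all $i\ne j$.

A tuple $(x_1,\ldots,x_t,y)\in A^t\times(\Omega\setminus(A\cup Y))$ is \emph{mixed} if all its triples are red and, in the exact setting, $x_iy\notin G$ for all $i$.

A \emph{plain $\eta$-box} consists of disjoint sets $T_1,\ldots,T_{2t}\subseteq\Omega\setminus Y$ of equal positive measure such that all but an $\eta$-proportion of their product is plain. A \emph{mixed $\eta$-box} consists of disjoint sets $T_1,\ldots,T_t\subseteq A$ of equal positive measure and a set $T_0\subseteq\Omega\setminus(A\cup Y)$ with $|T_0|=\lambda t|T_1|$, such that all but an $\eta$-proportion of $T_1\times\cdots\times T_t\times T_0$ is mixed.
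\end{definition}

By the Lebesgue density theorem, a set that spans plain tuples of positive measure contains a plain $\eta$-box for every $\eta>0$, and the same holds for mixed tuples.

Let $X\subseteq\Omega\setminus(A\cup Y)$ have maximum measure subject to spanning only a null set of plain tuples. Such a set exists: if $\xi$ is a weak-$*$ limit of the indicator functions of a maximizing sequence, then $\{\xi>0\}$ is one.

\begin{lemma}\label{lem:newpair}
$(X,Y)$ is a pair.
\end{lemma}

\begin{proof}
Suppose $X$ is not a block, and let $m=R(K_{2t}^{(3)},\FF)$. By the density theorem, a positive measure of $3m$-tuples in $X$ consist of three $m$-sets such that every triple meeting all three is blue. For almost every such tuple, each $m$-set contains $2t$ points that span only red triples. These points do not form a plain tuple, so they span an edge of $G$. By (F2), the three edges obtained form a blue $\FF$ with $b$. This can happen only on a null set, so $X$ is a block.

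Now (P1) holds for $G$ by the choice of $X$, and (P2) follows from Lemma~\ref{lem:hub}(b). In the exact setting, if the non-edges of $G$ had positive measure in $X^2$, then a positive measure of $2t$-tuples in $X$ would be plain. So $G$ is complete on $X$ up to a null set.
\end{proof}

The next lemma is where the absence of a red $H$ enters the limit.

\begin{lemma}\label{lem:capacity}
For every $0<\eps<1$ there is $\eta>0$ such that every family of pairwise disjoint $\eta$-boxes has total measure at most $1+\eps$.
\end{lemma}

\begin{proof}
Choose $\eta$ so that $\rho=(4\eta)^{1/3}$ satisfies $(3t+d)^2\rho\le\eps/8$. Suppose that a finite family of boxes, with $k$ sets in all, has total measure $\mu>1+\eps$. Put $\rho'=\eps/(8(k+t+d)^2)$. Call two sets of the same box \emph{free} if $G$ has density at most $\eta$ between them.

\emph{The clusters.} Take $t$ terms of the sequence $(q_i)$ with large, rapidly increasing indices, and rename them $q_1,\ldots,q_t$. Since $f=0$ outside $Y$, we can arrange that $w$ has density below $2\eta$ on $\{q_i\}\times T\times T'$ whenever $T,T'$ are free, and density below $\rho'^3/2$ on $\{q_i\}\times\{q_j\}\times T$ for all $i\ne j$ and all sets $T$ of the family. Trim all sets by the same tiny proportion so that they have positive distance from the $q_i$. These strict bounds and $\mu>1+\eps$ remain valid, and $w$ has density below $2\eta$ on any three distinct sets of a box.

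By Lebesgue differentiation there are disjoint sets $Q_i$ of positive measure near the $q_i$, disjoint from the boxes, such that $w$ has density
\begin{itemize}
\item below $3\eta$ on $\{x\}\times T\times T'$, for every $x\in Q_i$ and all free $T,T'$;
\item below $\rho'^3/2$ on $Q_i\times Q_j\times T$ and $Q_i\times Q_j\times Q_l$, for distinct $i,j,l$ and all $T$.
\end{itemize}
Indeed, take short intervals around the $q_i$ and discard the vanishing proportion of points $x$ that violate the first condition. Our clusters are the vertex sets corresponding to the $T$ and the $Q_i$. Since $W\le w$ and $\|W_N-W\|_\square\to0$, only $o(n)$ vertices of $Q_i$ have blue density above $4\eta$ on some free $T\times T'$. We delete these vertices.

\emph{The assignment.} Fix a proper coloring of $\partial H$ with colors $1,\ldots,t$, and a set $I'\subseteq I\setminus S$ of size $(\theta+o(1))n$. Split every component of $\partial H-S$ into two sides. In the exact setting, do this so that all edges of the link of $S$ go between the sides. Assign the vertices of $S$ of color $i$ to $Q_i$.

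Each component independently chooses a box with probability proportional to its measure, a random cyclic shift of the colors, and a random order of its sides. If the box is plain, its vertices of shifted color $i$ go to $T_i$ on the first side and to $T_{t+i}$ on the second. If the box is mixed, its vertices in $I'$ go to $T_0$ and its other vertices of shifted color $i$ go to $T_i$. As $T_0$ is a $\theta$-proportion of its box, every set $T$ receives $(|T|/\mu+o(1))n$ vertices in expectation. The variance is $o(n^2)$, because the components have order $o(n)$. So we can fix an assignment that fills at most a $(1-\eps/2)$-proportion of every cluster.

\emph{The embedding.} An edge disjoint from $S$ goes to three distinct sets of a box. An edge with one vertex in $S$ goes to some $Q_i$ and two free sets; in the approximate setting this uses that the edge misses $I$. Give these two kinds of edges tolerance $\rho$, and give all other edges tolerance $\rho'$. Run the procedure of Section~\ref{sec:greedy} in an order with $D=d$.

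A vertex outside $S$ is subject to at most $(3t+d)^2$ rules of tolerance $\rho$. For a vertex of $S$, the rules (R1) of tolerance $\rho$ exclude nothing, thanks to the deletion above. There are at most $2td+d^2$ other rules of tolerance $\rho$ for it, because an earlier neighbor outside $S$ determines the box. Every vertex is subject to at most $(k+t+d)^2$ rules of tolerance $\rho'$. Altogether at most an $\eps/4$-proportion of the cluster is excluded at each step. Hence the procedure finds a red $H$, a contradiction.
\end{proof}

Given $\eps$, take $\eta$ from Lemma~\ref{lem:capacity} and a maximal family of disjoint plain $\eta$-boxes in $\Omega\setminus(A\cup Y)$. The uncovered part $X_\eps$ spans only a null set of plain tuples, so $|X_\eps|\le|X|$. Now add any family of disjoint mixed $\eta$-boxes whose sets $T_0$ lie in $X_\eps$, and let $\kappa$ be the total measure of these sets $T_0$. Almost every $2t$-tuple in $A$ is plain, so the rest of $A$ can be filled with plain boxes. Lemma~\ref{lem:capacity} gives
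\begin{equation}\label{eq:cap}
\nu-|Y|-|X_\eps|+\kappa\le1+\eps.
\end{equation}

\begin{lemma}\label{lem:start}
If every block has measure less than $1$, then there is a large pair.
\end{lemma}

\begin{proof}
First run the construction with $A=\emptyset$. By \eqref{eq:cap}, $|X|+|Y|\ge\nu-1>0$, so some block has positive measure. Run the construction again with this block as $A$, and put $\delta=(1-|Y|)/4>0$. For $\eps\le\delta$, inequality \eqref{eq:cap} with $\kappa=0$ gives $|X_\eps|\ge3\delta$.

For $(x_1,\ldots,x_t)\in A^t$, consider the set of $y\in\Omega\setminus Y$ for which some $x_ix_jy$ or some $bx_iy$ is blue. If the $x_i$ are terms of $(q_j)$ with large, rapidly increasing indices, then this set has measure below $\delta$, because $f=0$ outside $Y$. Apply \eqref{eq:support} to its indicator function in $L^1$. We find $E\subseteq A^t$ of positive measure $|E|$, independent of $\eps$, on which the set has measure below $2\delta$. Thus the mixed tuples in $A^t\times X_\eps$ have measure at least $\delta|E|$.

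A maximal family of disjoint mixed boxes in $A\cup X_\eps$ covers measure $\kappa$ of $X_\eps$ and measure $\kappa/\lambda$ of $A$. Almost every mixed tuple in $A^t\times X_\eps$ meets the covered part, so $\delta|E|\le(1+t/\lambda)\kappa\nu^t$. Hence $\kappa$ has a positive lower bound independent of $\eps$. Letting $\eps\to0$ in \eqref{eq:cap} gives $|X|+|Y|>\nu-1\ge1$. As $|Y|<1$, the pair $(X,Y)$ is large.
\end{proof}

\begin{lemma}\label{lem:step}
For every large pair $(X',Y')$ there is a pair $(X,Y)$ such that $Y$ is a block, $Y\cap(X'\cup Y')$ and $X\cap X'$ are null, and
\begin{equation}\label{eq:step}
|X|+|Y|\ge\nu-1+\lambda|X'|.
\end{equation}
\end{lemma}

\begin{proof}
Run the construction with $A=X'$ and the given pair. By Lemmas~\ref{lem:hub} and~\ref{lem:newpair}, only \eqref{eq:step} needs a proof.

We claim that $A_0^t\times Y_0$ contains mixed tuples of positive measure whenever $A_0\subseteq X'$ and $Y_0\subseteq Y'$ have positive measure. In the exact setting almost all these tuples are mixed, since $b\in X'$ and triples of type $X'X'Y'$ are red. In the approximate setting, (P1) and Ramsey's theorem show that almost every sufficiently long tuple in $A_0$ contains a $K_{t+2}$ of the graph of the pair $(X',Y')$. By (P2), for almost every $y\in Y_0$ two vertices cover the blue link of $y$ in this clique. The other $t$ vertices form a mixed tuple with $y$, which proves the claim.

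So a maximal family of disjoint mixed boxes in $X'\cup(Y'\cap X_\eps)$ exhausts $X'$ or $Y'\cap X_\eps$. In the second case the boxes counted in \eqref{eq:cap} cover $X'\cup Y'$, which is impossible once $1+\eps<|X'|+|Y'|$. Therefore $\kappa=\lambda|X'|$, and we let $\eps\to0$ in \eqref{eq:cap}.
\end{proof}

\begin{lemma}\label{lem:structure}
One of the following holds.
\begin{itemize}
\item[(i)] There is a block of measure $1$.
\item[(ii)] We are in the exact setting, $\theta\le1/3$, and $\Omega$ has a partition into sets $A,B,C$ of measure $1-\theta$ such that $(A,B)$, $(B,C)$ and $(C,A)$ are pairs.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose (i) fails, so that large pairs exist by Lemma~\ref{lem:start}. Put $\Phi(X,Y)=2|X|+|Y|$. Call the pair $(X,Y)$ from Lemma~\ref{lem:step} a \emph{successor} of $(X',Y')$. As $X',X,Y$ are disjoint, \eqref{eq:step} gives $|X'|\le1/(1+\lambda)=1-\theta$. The sets $X\cup Y$ and $X'\cup Y'$ intersect in $X\cap Y'$, so
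\begin{equation}\label{eq:chain}
|X|\ge|X\cap Y'|\ge|X|+|Y|+|X'|+|Y'|-\nu\ge|X'|+|Y'|-1+\lambda|X'|.
\end{equation}
Hence the successor is large. Adding \eqref{eq:step} and \eqref{eq:chain}, we get
\begin{equation}\label{eq:phi}
\Phi(X,Y)-\Phi(X',Y')\ge\nu-2-(1-2\lambda)|X'|.
\end{equation}
If $\theta\le1/3$, the right side is at least $\nu-3(1-\theta)\ge0$. If $\theta>1/3$, it is at least $(2\lambda-1)|X'|>0$.

Consider a sequence of successors $(X_k,Y_k)$ of a large pair $(X_0,Y_0)$. Then $\Phi$ is nondecreasing along it. By \eqref{eq:chain} we have $|X_{k+1}|\ge\lambda(\Phi(X_k,Y_k)-1)$. Together with \eqref{eq:step}, this gives
\begin{equation}\label{eq:away}
\min\{|X_k|,\ |X_k|+|Y_k|-1\}\ge\lambda^2(\Phi(X_0,Y_0)-1)>0\qquad\text{for }k\ge2.
\end{equation}
Since $\Phi$ is bounded, \eqref{eq:phi} forces $\theta\le1/3$ and $\nu=3(1-\theta)$. In particular, we are in the exact setting.

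The supremum of $\Phi$ over large pairs is attained. To see this, take a maximizing sequence and replace each term by its second successor. Let $\xi,\zeta$ be weak-$*$ limits of the indicator functions of the two sets. Then $\xi+\zeta\le1$ and $\int w(x,y,z)\xi(x)\xi(y)(\xi+\zeta)(z)=0$. So $\{\xi>0\}$ and $\{\zeta>0\}\setminus\{\xi>0\}$ form a pair. It is large by \eqref{eq:away}, and it attains the supremum.

Start the sequence $(X_k,Y_k)$ at a maximizer. Every term is then a maximizer, so equality holds throughout \eqref{eq:chain}. Thus $X_{k+1}\subseteq Y_k$, and $X_k,Y_k,Y_{k+1}$ partition $\Omega$. For $k\ge1$ the set $Y_k$ is a block, so $(X_{k+1},Y_{k+1}\cup(Y_k\setminus X_{k+1}))$ is also a large pair. Maximality gives $Y_k=X_{k+1}$. Therefore $X_k,X_{k+1},X_{k+2}$ partition $\Omega$ for every $k\ge1$, and $X_4=X_1$. Each of $X_1,X_2,X_3$ has measure at most $1-\theta$, and $\nu=3(1-\theta)$. This is (ii).
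\end{proof}

\subsection{Using leftover vertices}

We return to the finite colorings, and from now on $|\cdot|$ counts vertices. The two outcomes of Lemma~\ref{lem:structure} are the \emph{two blocks case} and the \emph{three blocks case}. Put $J=\emptyset$ in the first and $J=I$ in the second.

Fewer than $n/4$ vertices of $H$ have $t$ or more neighbors. So there is a strongly independent set $Z\subseteq V(H)\setminus J$ of linear size whose vertices have fewer than $t$ neighbors. In the three blocks case we also require that all edges meeting $Z$ meet $I$, which excludes only $o(n)$ vertices. By the pigeonhole principle we may assume that the links of all vertices of $Z$ are copies of one graph $L$, in a way that respects membership in $J$.

\begin{definition}
In the two blocks case, a \emph{frame} is a set $A$ of at least $n-o(n)$ vertices that spans $o(n^3)$ blue triples. Its \emph{relevant pairs} are the pairs inside $A$.

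In the three blocks case, a \emph{frame} $(A,B)$ consists of disjoint sets such that $|A|\ge n-|J|-o(n)$, the ratio $(|B|-|J|)/n$ is at least a positive constant, and there are $o(n^3)$ blue triples of types $AAA$ and $AAB$. Its \emph{relevant pairs} are the pairs between $A$ and $B$.

A vertex $v\notin A$ is \emph{$c$-rich} if a uniformly random injective placement of $L$, with the vertices of $J$ in $B$ and the others in $A$, lies in the red link of $v$ with probability at least $c$.
\end{definition}

In the two blocks case all references to $B$ in this subsection should be ignored.

\begin{lemma}\label{lem:rich}
For every frame there is $c=o(1)$ such that only $o(n)$ vertices outside $A$ are $c$-rich. If $H$ is tripartite or we are in the three blocks case, then every other vertex outside $A$ forms blue triples with all but $o(n^2)$ relevant pairs.
\end{lemma}

\begin{proof}
It is enough to prove the first statement for each fixed $c>0$. Suppose linearly many vertices are $c$-rich, and let $\gamma>0$ be a sufficiently small constant. Choose $Z'\subseteq Z$ of size $\lfloor\gamma n\rfloor$ and distinct $c$-rich vertices $v_z$ for $z\in Z'$. Remove these vertices from $B$.

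Let $S_0$ be the set of neighbors of $Z'$. Enlarge it by repeatedly adding a vertex outside $Z'$ that has more than $2d$ neighbors in the current set. After $m$ steps the set spans at least $2dm$ and at most $d(|S_0|+m)$ edges of $\partial H$. So the process ends with a set $S_1$ of size at most $2t\gamma n$. List first $S_1$, then $Z'$, then the remaining vertices, each group in a degeneracy order. Every vertex has at most $t$ earlier neighbors.

Assign $J$ to $B$ and the rest of $H$ to $A$, and run the procedure of Section~\ref{sec:greedy} with tolerance $o(1)$. For the vertices of $S_1$, choose the image uniformly among the permitted vertices. At each of these steps all but an $O(\gamma)$-proportion of the cluster is permitted. So the image of the link of any $z\in Z'$ is within total variation distance $O(\gamma)$ of a uniform placement of $L$. It therefore lies in the red link of $v_z$ with probability at least $c/2$.

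Fix an outcome in which this happens for at least $c|Z'|/2$ vertices $z$. Map each of them to $v_z$, and continue the procedure for all other vertices. At most $n-|J|-c|Z'|/2\le|A|-c\gamma n/3$ vertices go to $A$, and $B$ also has linearly many spare vertices. So the procedure produces a red $H$, a contradiction.

In the second statement $L$ is bipartite, and in the three blocks case all its edges join $J$ to the complement of $J$. If a vertex is red with a $p$-proportion of the relevant pairs, then by H\"older's inequality it is $(p^{t^2}-o(1))$-rich. The statement follows.
\end{proof}

Call a frame \emph{red} if it has no blue triples of types $AAA$ and $AAB$. The \emph{weight} of a vertex $v\notin A\cup B$ is $1$ if $v$ is red with all relevant pairs. Otherwise it is $1/2$ if $v$ is blue with at most a $t^{-2}$-proportion of them, and $0$ if not.

\begin{lemma}\label{lem:finish}
Given a red frame and a set $U$ of $o(n)$ vertices outside $A\cup B$, the total weight of $U$ is at most $n-|J|-1-|A|$.
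\end{lemma}

\begin{proof}
Clearly $|A|<n-|J|$, since there is no red $H$. Choose distinct vertices $z_v\in Z$ for $v\in U$. Take uniformly random injections of $J$ into $B$ and of $V(H)\setminus(J\cup Z)$ into $A$. Each of the fewer than $t^2/2$ edges in the link of $z_v$ goes to a uniformly random relevant pair. Say that $v$ \emph{fits} if it is red with all these pairs. The probability of this is at least the weight of $v$.

If the lemma fails, then in some outcome at least $n-|J|-|A|$ vertices fit. For exactly that many of them map $z_v$ to $v$, and map the rest of $Z$ to the unused vertices of $A$. This is a red $H$.
\end{proof}

\subsection{The two blocks case}

The block of measure $1$ gives a frame $A$ with $n-o(n)\le|A|\le n$. By deleting vertices outside $A$ we may assume that $N=2n-1$.

\begin{lemma}\label{lem:poor}
There is $c_0=c_0(t)>0$ such that, for every frame, the vertices outside it that are not $c_0$-rich form a red clique.
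\end{lemma}

\begin{proof}
Let $m$ be the $8$-color Ramsey number of the graph $K_t$, and let $c_0=1/(3\binom mt)$. Let $z_1z_2z_3$ be a blue triple outside the frame. Label each pair in the frame by the colors of the three triples that it forms with $z_1,z_2,z_3$. Every $m$-subset of the frame contains a $t$-set whose pairs all have the same label. By (F1) this label is not entirely blue, so the $t$-set is a clique in the red link of some $z_i$. By averaging, some $z_i$ is $c_0$-rich.
\end{proof}

Take $c$ from Lemma~\ref{lem:rich}, and let $B$ be the set of vertices outside $A$ that are not $c$-rich. By Lemma~\ref{lem:poor} it is a red clique, so $n-o(n)\le|B|\le n-1$. In particular, $B$ is itself a frame.

Suppose first that $H$ has bounded degree. The vertices outside $B$ that are not $c_0$-rich for $B$ form a red clique, so there are at most $n-1$ of them. Hence we can choose $n-|B|=o(n)$ vertices $v$ that are $c_0$-rich for $B$. For these choose vertices $z_v\in Z$ with pairwise disjoint neighborhoods. In turn, map each $z_v$ to $v$, and map its link into the red link of $v$ on unused vertices of $B$. This is possible because only an $o(1)$-proportion of the placements of $L$ meet a used vertex. Map the rest of $H$ to the rest of $B$. We get a red $H$, a contradiction.

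It remains to treat tripartite $H$. Apply Lemmas~\ref{lem:rich} and~\ref{lem:poor} to the frame $B$. They give a red clique $A'$ that contains all but $o(n)$ of the vertices outside $B$, and hence differs from $A$ in $o(n)$ vertices. The blue link of each vertex of $A'$ misses only $o(n^2)$ pairs of $B$, and the blue link of each vertex of $B$ misses only $o(n^2)$ pairs of $A'$. Let $U$ be the set of the $o(n)$ vertices outside $A'\cup B$.

Suppose $v\in U$ is blue with more than a $t^{-2}$-proportion of the pairs in $B$, and $vaa'$ is blue for some $a,a'\in A'$. A positive proportion of the $4$-subsets of $B$ contain two disjoint edges of the blue link of $v$. All but $o(n^4)$ of these are cliques in the blue links of both $a$ and $a'$. By (F1) this gives a blue $\FF$. So such a vertex $v$ has weight $1$ for the frame $A'$. The same holds with $A'$ and $B$ exchanged, and every other vertex of $U$ has weight at least $1/2$ for both frames.

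Thus the two weights of each vertex of $U$ sum to at least $1$. Applying Lemma~\ref{lem:finish} to both frames gives
$$2n-1=|A'|+|B|+|U|\le2(n-1),$$
a contradiction.

\subsection{The three blocks case}

Here $|I|=(\theta+o(1))n$ with $\theta\le1/3$. Lemma~\ref{lem:structure}(ii) gives disjoint vertex sets $A,B,C$ of size $(1-\theta+o(1))n$ that cover all but $o(n)$ vertices, such that $(A,B)$, $(B,C)$ and $(C,A)$ are frames. Applying Lemma~\ref{lem:rich} to each of them shows that all but $o(n^3)$ triples of types $ABB$, $BCC$, $CAA$ and $ABC$ are blue.

Remove $o(n)$ vertices from the three sets so that the following holds, together with its two cyclic shifts: every vertex of $A$ is blue with all but $o(n^2)$ pairs of types $BB$, $BC$ and $CA$. By (F1), the sets $A,B,C$ are now red cliques. Let $U$ be the set of the $o(n)$ vertices outside them. Call a vertex \emph{dense} on one of the types $AB$, $BC$, $CA$ if it is blue with more than a $t^{-2}$-proportion of the pairs of that type.

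\begin{lemma}\label{lem:dense}
A vertex that is dense on two of these types is red with all pairs of the third.
\end{lemma}

\begin{proof}
Say $v$ is dense on $BC$ and $CA$, and $vab$ is blue with $a\in A$ and $b\in B$. For a positive proportion of the tuples $(y_1,y_2,z_1,z_2)\in B\times C\times C\times A$, both $vy_1y_2$ and $vz_1z_2$ are blue. For all but $o(n^4)$ of them the seven vertices are distinct and $ay_1z_1$, $ay_2z_2$, $by_1z_2$ and $by_2z_1$ are blue as well. These seven triples form a blue $\FF$.
\end{proof}

Every vertex of $A$ is dense on $BC$ and $CA$, so the frame $(A,B)$ is red. By symmetry the other two frames are red too. A vertex of $U$ that is dense on at least two types has weight $1$ for some frame, by Lemma~\ref{lem:dense}. Any other vertex of $U$ has weight at least $1/2$ for two frames. Applying Lemma~\ref{lem:finish} to all three frames gives
$$N=|A|+|B|+|C|+|U|\le3(n-|I|-1).$$
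This contradicts $N\ge3(n-|I|)-2$ and completes the proof of Theorems~\ref{thm:trees} and~\ref{thm:bounded}.\hfill$\square$

\begin{thebibliography}{99}

\bibitem{ABS} P. Allen, G. Brightwell and J. Skokan, Ramsey-goodness---and otherwise, \emph{Combinatorica} 33 (2013), 125--160.

\bibitem{AST} N. Alon, P. Seymour and R. Thomas, A separator theorem for nonplanar graphs, \emph{J. Amer. Math. Soc.} 3 (1990), 801--808.

\bibitem{BCSW} J. Balogh, F. C. Clemen, J. Skokan and A. Z. Wagner, The Ramsey number of Fano plane versus tight path, \emph{Electron. J. Combin.} 27(1) (2020), P1.60; arXiv:1901.07097.

\bibitem{BL} S. Boyadzhiyska and A. Lo, Ramsey goodness of $k$-uniform paths, or the lack thereof, arXiv:2312.04955.

\bibitem{Chv} V. Chv\'atal, Tree-complete graph Ramsey numbers, \emph{J. Graph Theory} 1 (1977), 93.

\bibitem{DJ} L. DeBiasio and T. Jiang, On the co-degree threshold for the Fano plane, \emph{European J. Combin.} 36 (2014), 151--158.

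\bibitem{FK} A. Frieze and R. Kannan, Quick approximation to matrices and applications, \emph{Combinatorica} 19 (1999), 175--220.

\bibitem{Kee} P. Keevash, A hypergraph regularity method for generalized Tur\'an problems, \emph{Random Structures Algorithms} 34 (2009), 123--164.

\bibitem{LS} L. Lov\'asz and B. Szegedy, Szemer\'edi's lemma for the analyst, \emph{Geom. Funct. Anal.} 17 (2007), 252--270.

\bibitem{Mad} W. Mader, Homomorphieeigenschaften und mittlere Kantendichte von Graphen, \emph{Math. Ann.} 174 (1967), 265--268.

\bibitem{NR} V. Nikiforov and C. C. Rousseau, Ramsey goodness and beyond, \emph{Combinatorica} 29 (2009), 227--262.

\end{thebibliography}

\end{document}
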